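\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cdim}{\operatorname{Cdim}}

\begin{document}

\title[Gromov hyperbolic spaces in Euclidean domains]{Geometric characterizations of the Gromov hyperbolic spaces contained in Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inner uniformity, Gromov hyperbolicity, quasihyperbolic metric, conformal dimension, Nagata dimension, sphere packing.}

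\begin{abstract}
Let $n\geq 3$, and let $X$ be a roughly starlike Gromov hyperbolic graph of bounded degree whose boundary has Nagata dimension at most $n-2$. We show that four conditions are equivalent: $(1)$ $X$ embeds quasi-isometrically in a domain of $\IR^n$ with its quasihyperbolic metric; $(2)$ the domain can be chosen inner uniform; $(3)$ $X$ is quasi-isometric to a bounded degree contact graph of round balls in $\IR^n$; $(4)$ the boundary of $X$ has conformal dimension less than $n$. The bound $n-2$ is optimal, because of a topological obstruction: under any of $(1)$--$(3)$, one set of Hausdorff dimension zero meets all $(n-1)$-dimensional compact subsets of the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Bonk, Heinonen, and Koskela \cite{BHK} showed that inner uniform domains are Gromov hyperbolic in the quasihyperbolic metric. They also showed that a proper geodesic Gromov hyperbolic space can be deformed conformally into a uniform space. The outcome of this deformation is an abstract metric space. For plane domains it can be made concrete: each Gromov hyperbolic plane domain is conformally equivalent to an inner uniform domain \cite{BHK}, and even to a uniform circle domain \cite{KN}.

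In higher dimensions, there are good criteria for a \emph{given} domain to be Gromov hyperbolic \cite{BB} or inner uniform. The latter is due to Huang, Rasila, Wang, and Zhou.

\begin{Thm}[\cite{HRWZ}]\label{Thm-A}
A bounded domain in $\IR^n$ is inner uniform precisely when it is Gromov hyperbolic and the natural mapping identifies its Gromov boundary quasisymmetrically with its inner boundary.
\end{Thm}

Such criteria do not say which geometries occur. We call the following the \emph{Realization Question}: for a given $n$, which Gromov hyperbolic spaces can be found, up to quasi-isometry, inside a domain of $\IR^n$, and which of them can be found inside an inner uniform one? By Bonk and Schramm \cite{BoS}, every hyperbolic graph of bounded degree embeds in a half-space of some large dimension. The difficulty lies in prescribing $n$.

The question has a discrete counterpart, the \emph{Packing Question}: which graphs are contact graphs of packings of balls in $\IR^n$? For $n=2$, it is answered by Koebe's circle packing theorem. For $n\geq3$, it was posed by Benjamini and Schramm \cite{BeS} and by Benjamini and Curien \cite[Question 1]{BC}. Two kinds of large scale obstructions are named in \cite{BeS}, coming from separators (cf. \cite{MTTV}) and from nonlinear potential theory. Obstructions of this analytic type were developed further by Pansu \cite{Pa} and Lee \cite{Lee}. They apply as well to \emph{quasi-packings}. Here the balls need only have bounded overlap, and the distance between the balls of adjacent vertices need only be at most a constant times the smaller radius.

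Our aim is to study both questions for hyperbolic graphs. Throughout, a \emph{hyperbolic graph} is a connected, roughly starlike, Gromov hyperbolic graph $X$ of bounded degree whose Gromov boundary $\partial^*X$ has at least two points. The boundary carries a visual metric, and domains carry their quasihyperbolic metrics. We write $\dim$, $\dim_N$ and $\Cdim$ for the topological, the Nagata and the conformal Assouad dimension. The definitions are recalled in Section \ref{sec-2}.

\begin{thm}\label{thm-1.1}
Suppose that $n\geq3$ and that $X$ is a hyperbolic graph with $\dim_N\partial^*X\leq n-2$. Then the following are equivalent:
\begin{enumerate}
\item[$(\mathfrak{i})$] $X$ embeds quasi-isometrically in a domain of $\IR^n$;
\item[$(\mathfrak{ii})$] $X$ embeds quasi-isometrically in a bounded inner uniform domain of $\IR^n$;
\item[$(\mathfrak{iii})$] $X$ is quasi-isometric to a bounded degree contact graph of a ball packing in $\IR^n$;
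\item[$(\mathfrak{iv})$] $\Cdim\partial^*X<n$.
\end{enumerate}
In $(\mathfrak{iii})$, tangent balls can be chosen to have comparable radii. Each of $(\mathfrak{i})$--$(\mathfrak{iii})$ implies $(\mathfrak{iv})$ without the assumption on $\dim_N$.
\end{thm}

Condition $(\mathfrak{iv})$ already forces $\dim_N\partial^*X\leq n-1$, so the hypothesis excludes just one value. At this value, a third kind of obstruction appears.

\begin{thm}\label{thm-1.2}
Suppose that $n\geq3$ and that a hyperbolic graph $X$ satisfies one of $(\mathfrak{i})$--$(\mathfrak{iii})$. Then there is a set $N\subset\partial^*X$ of Hausdorff dimension zero which meets every compact set $K\subset\partial^*X$ with $\dim K\geq n-1$.
\end{thm}

No invariant of quasi-packings can detect this obstruction.

\begin{cor}\label{cor-1.3}
For all $n\geq3$ and $\varepsilon>0$, there is a hyperbolic graph $X$ with $\Cdim\partial^*X<n-1+\varepsilon$ which has a quasi-packing in $\IR^n$, but satisfies none of $(\mathfrak{i})$--$(\mathfrak{iii})$.
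\end{cor}

Let $n(X)$ be the least $n\geq 3$ for which $(\mathfrak{i})$ holds.

\begin{cor}\label{cor-1.4}
\begin{enumerate}
\item Let $X$ be a hyperbolic graph, and let $m$ be the integer part of $\Cdim\partial^*X$. Then $n(X)=\max\{3,m+1\}$, unless $\dim_N\partial^*X=m\geq2$. In that case, $n(X)$ is $m+1$ or $m+2$, and both values occur.
\item Let $G$ be a hyperbolic group with one-dimensional boundary. Then $(\mathfrak{i})$--$(\mathfrak{iv})$ are equivalent for its Cayley graphs, for every $n\geq3$.
\item Every Gromov hyperbolic domain in $\IR^n$, $n\geq 3$, embeds quasi-isometrically in a bounded inner uniform domain of $\IR^{n+1}$.
\end{enumerate}
\end{cor}

We do not obtain a characterization when $\dim_N\partial^*X=n-1$. There, $(\mathfrak{iv})$ and the conclusion of Theorem \ref{thm-1.2} are only shown to be necessary.

The proofs are organized as follows. Condition \ref{cond} below covers both $(\mathfrak{i})$ and $(\mathfrak{iii})$. After two lemmas in Section \ref{sec-3}, we derive from it Theorem \ref{thm-1.2} in Section \ref{sec-4}, and $(\mathfrak{iv})$ in Section \ref{sec-5}. The idea behind Theorem \ref{thm-1.2} is that an $(n-1)$-dimensional part of the boundary becomes a wall in $\IR^n$. The edges of $X$ have to reach every wall without crossing any, and this forces all walls through a fixed countable set. In Section \ref{sec-6}, we assume $(\mathfrak{iv})$ and map $\partial^*X$ into $\IR^n$ with bounded multiplicity, keeping a connected network of tubes free at every scale. In Section \ref{sec-7}, the domain and the packing are built inside these tubes.

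Several tools are borrowed. The cutoff functions in Section \ref{sec-3}, and their use to show that few paths converge to a given point, come from \cite{BeS}. The local lemma is used scale by scale in \cite{KL,NN}. Thickening a graph in general position goes back to Kolmogorov and Barzdin, and subdivided graphs are realized by chains of balls in \cite{EL}.

\section{Preliminaries}\label{sec-2}

\subsection{Domains and packings}
For a domain $\Omega\subsetneq\IR^n$, let $\delta_\Omega(x)=\dist(x,\partial\Omega)$. The inner metric $\sigma$ and the quasihyperbolic metric $k_\Omega$ are the length metrics on $\Omega$ given by $|dx|$ and $|dx|/\delta_\Omega(x)$. We call $\Omega$ \emph{inner uniform} if, for some $C$, any $x,x'\in\Omega$ are joined by a curve $\gamma\subset\Omega$ with
$$\ell(\gamma)\leq C\sigma(x,x')\quad\mbox{and}\quad\min\{\ell(\gamma[x,y]),\ell(\gamma[y,x'])\}\leq C\delta_\Omega(y)\quad(y\in\gamma).$$
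In such a domain, up to multiplicative constants \cite[Chapter 2]{BHK},
\begin{equation}\label{eq-kj}
k_\Omega(x,x')\asymp\log\Big(1+\frac{\sigma(x,x')}{\min\{\delta_\Omega(x),\delta_\Omega(x')\}}\Big).
\end{equation}

A \emph{ball packing} is a family of closed round balls with disjoint interiors. Its \emph{contact graph} has an edge for each tangent pair.

\subsection{Hyperbolic fillings}
A hyperbolic space is \emph{roughly starlike} if all its points lie within bounded distance of the geodesic rays from a base point.

Let $(Z,d)$ be a compact doubling metric space with $\diam Z<1$. Fix $a\geq2$ and $\Lambda\geq4$, and put $s_k=a^{-k}$. Let $Z_0\subset Z_1\subset\cdots$ be maximal $s_k$-separated subsets of $Z$. The \emph{filling} $H(Z)$ is the graph on
$$\V=\{(z,k):\ k\geq0,\ z\in Z_k\}$$
in which distinct vertices $(z,k)$, $(z',k')$ are adjacent if $|k-k'|\leq1$ and $d(z,z')\leq\Lambda\max\{s_k,s_{k'}\}$. We call $k$ the \emph{level} of $(z,k)$. For each $z\in Z$, choose $z_k\in Z_k$ with $d(z,z_k)<s_k$, and put $v_k(z)=(z_k,k)$. Then $v_k(z)$ and $v_{k+1}(z)$ are adjacent.

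\begin{Thm}[\cite{BoS}, \cite{BP}]\label{Thm-B}
If $Z$ has at least two points, then $H(Z)$ is a hyperbolic graph with boundary $Z$, and $d$ is a visual metric. Up to multiplicative and additive constants, the distance between $(z,k)$ and $(z',k')$ is
\begin{equation}\label{eq-fill}
\log\frac{\max\{s_k,s_{k'},d(z,z')\}}{\min\{s_k,s_{k'}\}}.
\end{equation}
The boundary of a hyperbolic graph $X$ is compact and doubling, and $X$ is quasi-isometric to $H(Z)$ whenever $Z$ is power quasisymmetrically equivalent to $\partial^*X$.
\end{Thm}

\subsection{Conformal dimension}
The \emph{Assouad dimension} of $Z$ is the infimum of all $q$ such that, for some $C$ and all $0<s\leq R$, an $s$-separated subset of a ball of radius $R$ has at most $C(R/s)^q$ points. Its infimum over all metrics quasisymmetrically equivalent to $d$ is $\Cdim Z$.

For $v=(z,k)$ and $l>k$, let $\mathcal P(v,l)$ be the family of paths in level $l$ of $H(Z)$ which meet both the open ball $B(z,s_k)$ and $Z\setminus B(z,2s_k)$. A function $g\geq0$ on level $l$ is \emph{admissible} if its sum over the vertex set of each such path is at least $1$. Put
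$$M_p(j)=\sup_{v=(z,k)}\ \inf\Big\{\sum g^p:\ g\mbox{ is admissible for }\mathcal P(v,k+j)\Big\}.$$
The next result builds on work of Keith and Laakso \cite{KeL}. It is due to Carrasco Piaggio for uniformly perfect spaces, and to Murugan in general.

\begin{Thm}[\cite{CP}, \cite{Mu}]\label{Thm-C}
Let $Z$ be compact and doubling, and let $a$ and $\Lambda$ be sufficiently large. If $M_p(j)\to0$ as $j\to\infty$, then $\Cdim Z\leq p$. Moreover, $\Cdim Z$ is unchanged if only power quasisymmetries are allowed in its definition.
\end{Thm}

\subsection{Nagata dimension and topological dimension}
A compact metric space has $\dim_NZ\leq m$ if there is $C$ with the following property (see \cite{LS} for equivalent definitions). For every $s>0$, there is a finite partition of unity by $(C/s)$-Lipschitz functions with supports of diameter at most $s$, at most $m+1$ of which are nonzero at any point.

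\begin{Thm}\label{Thm-D}
The Nagata dimension is a quasisymmetric invariant \cite{LS}, and it is at most the Assouad dimension \cite{LR}. Hence $\dim Z\leq\dim_NZ\leq\Cdim Z$. If $Z$ is the boundary of a hyperbolic group, then $\dim_NZ=\dim Z$ \cite{BL}.
\end{Thm}

\begin{Thm}[\cite{Al}, \cite{HW}]\label{Thm-E}
Let $K$ be a compact metric space.
\begin{enumerate}
\item If $K$ is a countable union of closed sets of dimension at most $m$, then $\dim K\leq m$.
\item If $\Phi:K\to\IS^n$ is continuous and its fibers have Hausdorff dimension zero, then $\dim\Phi(K)\geq\dim K$.
\item If $K\subset\IS^n$ is nowhere dense and $\dim K\geq n-1$, then $B\setminus K$ is disconnected for some open ball $B$.
\end{enumerate}
\end{Thm}

Part (3) is the usual consequence of Alexandroff's cohomological description of dimension. That description gives an open set $U$ with $H_1(U,U\setminus K)\cong H^{n-1}_c(K\cap U)\neq0$. If $K$ disconnected no ball, then all paths in $U$ could be pushed off $K$, and this group would vanish.

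\subsection{A condition}
Give $\IS^n$ its geodesic metric. A \emph{ball system} is a connected graph $Y$ of bounded degree, together with a closed ball $B_u\subset\IS^n$ for each vertex $u$, such that:
\begin{itemize}
\item the balls of adjacent vertices intersect;
\item the interiors of the balls have bounded overlap;
\item each interior point of a ball has a neighborhood meeting only finitely many balls.
\end{itemize}

\begin{condition}\label{cond}
There are a ball system $Y$ in $\IS^n$, a constant $L$, and an at most $L$-to-one mapping $\psi$ from $\V$ to the vertices of $Y$ which sends adjacent vertices to vertices at distance at most $L$.
\end{condition}

Each of $(\mathfrak{i})$--$(\mathfrak{iii})$ implies Condition \ref{cond} for $Z=\partial^*X$, for any $a$ and $\Lambda$. Indeed, stereographic projection turns the packing in $(\mathfrak{iii})$ into a ball system. For a domain $\Omega$, take the Whitney balls $\overline B(x,\delta_\Omega(x)/2)$, with $x$ in a maximal $\frac1{10}$-separated subset of $(\Omega,k_\Omega)$. They form a ball system whose intersection graph is quasi-isometric to $(\Omega,k_\Omega)$. In both cases, Theorem \ref{Thm-B} gives a quasi-isometric embedding $\psi$ of $H(Z)$ in $Y$. Its multiplicity is bounded because $H(Z)$ has bounded degree.

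Under Condition \ref{cond}, let $\varphi(v)$ be the center of $B_{\psi(v)}$. Let $A_v$ be the union of the balls $B_u$ with $u$ at distance at most $L$ from $\psi(v)$. Then $A_v$ is connected, and it contains $\varphi(v')$ for all neighbors $v'$ of $v$. Each $A_v$ consists of boundedly many balls, and each ball occurs in boundedly many $A_v$. The mapping $\varphi$ has bounded multiplicity.

\subsection{Notational conventions}
The letters $C$ and $c$ stand for positive constants which may change between occurrences. They never depend on the points, vertices or levels under consideration.

\section{Auxiliary lemmas}\label{sec-3}

\subsection{Cutoff functions}
For $y\in\IS^n$ and $r>0$, let $\chi_{y,r}$ be the radial $(1/r)$-Lipschitz function which equals $1$ on $\overline B(y,r)$ and $0$ outside $B(y,2r)$.

\begin{lem}\label{lem-cut}
Under Condition \ref{cond}, we have $\sum_{v}(\diam A_v)^n<\infty$ and
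$$\sum_{v\in\V}\osc(\chi_{y,r},A_v)^n\leq C\quad\mbox{for all }y\mbox{ and }r.$$
In particular, each point of $\IS^n$ lies in finitely many $A_v$.
\end{lem}

\begin{proof}
It suffices to prove both estimates with the balls $B_u$ in place of the sets $A_v$. The first one follows by comparing volumes.

If $B_u$ has radius $t$ and meets $B(y,2r)$, then $\osc(\chi_{y,r},B_u)\leq2\min\{t,r\}/r$. Also, $B_u\cap B(y,4r)$ contains a ball of radius $\min\{t,r\}$. On the other balls, the oscillation vanishes. So bounded overlap gives the second estimate.

Finally, if $y\in A_v$, then $\osc(\chi_{y,r},A_v)=1$ for all small $r$.
\end{proof}

\subsection{Accessible walls}
A \emph{drawing} of a countable graph in $\IS^n$ assigns a point to each vertex and a connecting curve to each edge. Crossings are allowed. A point is \emph{accessible} if the curves of some infinite edge path converge to it. The next lemma is in the spirit of Moore's theorem on triods.

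\begin{lem}\label{lem-wall}
For every drawing of a countable graph in $\IS^n$, there is a countable set $S$ with the following property. Suppose that $K$ is a compact set of accessible points, disjoint from the drawing, and that $\dim K\geq n-1$. Then $K\cap S\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be a countable base of open balls. For $B_0\in\mathcal B$, consider the subgraph formed by the edges drawn inside $B_0$. The union of the curves in one of its components is called a \emph{cluster} in $B_0$. Clusters are connected, and there are countably many of them.

For each cluster $O$, each $B\in\mathcal B$, and each component $W$ of $B\setminus\overline O$ with $B\cap\partial W\neq\emptyset$, select one point of $B\cap\partial W$. The selected points form the countable set $S$.

Let $K$ be as in the lemma. It is nowhere dense, since it lies in the closure of the drawing and is disjoint from the drawing. By Theorem \ref{Thm-E}(3), there is an open ball $B_*$ such that $B_*\setminus K=U\cup U'$, where $U$ and $U'$ are disjoint, open and nonempty. The closures of $U$ and $U'$ cover the connected set $B_*$, so they have a common point in it. Choose $B_0\in\mathcal B$ containing this point, with $B_0\subset B_*$. Then
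$$J=B_0\cap\overline U\cap\overline{U'}$$
is a nonempty locally compact subset of $K$.

Each point of $J$ is accessible, and so it lies in the closure of a cluster in $B_0$. By Baire's theorem, there are such a cluster $O$ and a ball $B\in\mathcal B$, $B\subset B_0$, with
$$\emptyset\neq J\cap B\subset\overline O.$$
The connected set $O$ avoids $K$, so we may assume that $O\subset U'$. Then $U\cap\overline O=\emptyset$, while $U\cap B\neq\emptyset$.

Let $W$ be a component of $B\setminus\overline O$ which meets $U$. It is covered by $\overline U$ and $\overline{U'}$, and it avoids $J$. By connectedness, $W\subset\overline U$. Since $B$ meets $\overline O$, we have $W\neq B$, and therefore
$$\emptyset\neq B\cap\partial W\subset B\cap\overline U\cap\overline O\subset J\subset K.$$
The point selected from $B\cap\partial W$ belongs to $K\cap S$.
\end{proof}

\section{The topological obstruction}\label{sec-4}

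Assume Condition \ref{cond} for $Z=\partial^*X$. For a nonnegative $w\in\ell^n(\V)$ and $z\in Z$, put
$$w_k(z)=\max\{w(z',k):\ z'\in Z_k,\ d(z,z')<s_k\}.$$
This is a lower semicontinuous function of $z$. Let $N(w)$ be the set of all $z$ with $w_k(z)>k^{-2}$ for infinitely many $k$.

\begin{lem}\label{lem-null}
The set $N(w)$ has Hausdorff dimension zero.
\end{lem}

\begin{proof}
For every $k_0$, it is covered by the balls $B(z',s_k)$ with $k\geq k_0$ and $w(z',k)>k^{-2}$. For $\beta>0$, the sum of $s_k^\beta$ over these balls is at most
$$\sum_{k\geq k_0}\sum_{z'\in Z_k}w(z',k)^n\,k^{2n}s_k^\beta,$$
which tends to $0$ as $k_0\to\infty$.
\end{proof}

Let $\rho(v)=\diam A_v$. By Lemma \ref{lem-cut}, $\rho\in\ell^n(\V)$. The complement of $N(\rho)$ is the union of the closed sets
$$Z^{(m)}=\{z:\ \rho_k(z)\leq k^{-2}\mbox{ for all }k\geq m\},\qquad m\geq1.$$
For $z\in Z^{(m)}$, the limit
$$\Phi(z)=\lim_{k\to\infty}\varphi(v_k(z))$$
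exists, and it lies within $2/k$ of $\varphi(v_k(z))$ for $k\geq m$. If $z,z'\in Z^{(m)}$ and $d(z,z')\leq s_k$ with $k\geq m$, then $v_k(z)$ and $v_k(z')$ are equal or adjacent. So $\Phi(z)$ and $\Phi(z')$ are within $5/k$ of each other. Thus $\Phi$ is continuous on each $Z^{(m)}$.

\begin{lem}\label{lem-fiber}
Every fiber of $\Phi$ has Hausdorff dimension zero.
\end{lem}

\begin{proof}
Fix $y\in\IS^n$. Let $w^r(v)=\osc(\chi_{y,r},A_v)$ if $y\notin A_v$, and $w^r(v)=0$ otherwise. By Lemma \ref{lem-cut}, the $w^r$ are bounded in $\ell^n(\V)$. As $r\to0$, they tend to zero pointwise, and hence weakly. By Mazur's lemma, there are convex combinations $W^j$ of the functions $w^r$ with $r<1/j$ such that $\|W^j\|_n\leq2^{-j}$. Put $w=\sum_jW^j\in\ell^n(\V)$.

Suppose that $\Phi(z)=y$. By Lemma \ref{lem-cut}, there is $k_0$ such that $y\notin A_{v_k(z)}$ for $k\geq k_0$. For all small $r$, the numbers $\chi_{y,r}(\varphi(v_k(z)))$, $k\geq k_0$, start at $0$ and tend to $1$. Hence $\sum_kW^j(v_k(z))\geq1$ for all large $j$. It follows that $\sum_kw(v_k(z))=\infty$, and so $z\in N(w)$. Now apply Lemma \ref{lem-null}.
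\end{proof}

\subsection*{Proof of Theorem \ref{thm-1.2}}
For each edge of $Y$, choose a common point of its two balls, called a \emph{junction}. Draw the edge along the two radii ending at the junction. Apart from the countable set $S'$ of junctions, this drawing lies in the interiors of the balls. Let $S$ be the set given by Lemma \ref{lem-wall}, and put
$$N=N(\rho)\cup\Phi^{-1}(S\cup S').$$
By Lemmas \ref{lem-null} and \ref{lem-fiber}, $N$ has Hausdorff dimension zero.

Suppose that $K\subset Z\setminus N$ is compact and $\dim K\geq n-1$. By Theorem \ref{Thm-E}(1), we may replace $K$ by some $K\cap Z^{(m)}$. Then $\Phi(K)$ is compact, and $\dim\Phi(K)\geq n-1$ by Theorem \ref{Thm-E}(2) and Lemma \ref{lem-fiber}.

Let $z\in K$. The vertices $\psi(v_k(z))$ and $\psi(v_{k+1}(z))$ are joined by an edge path drawn in $A_{v_k(z)}$, and the diameters of these sets tend to zero. So $\Phi(z)$ is accessible. Every neighborhood of $\Phi(z)$ meets infinitely many balls, so $\Phi(z)$ is not an interior point of any ball. It is not a junction either, as $z\notin N$. Thus $\Phi(K)$ is disjoint from the drawing. By Lemma \ref{lem-wall}, $\Phi(K)$ meets $S$, which contradicts $K\cap N=\emptyset$. \qed

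\subsection*{Proof of Corollary \ref{cor-1.3}}
Let $\mathcal C\subset[0,1]$ be a self-similar Cantor set of dimension $\beta\in(0,\min\{\varepsilon,1\})$. Let $Z\subset\IR^n$ be a rescaled copy of $[0,1]^{n-1}\times\mathcal C$, and let $X=H(Z)$. The Assouad dimension of $Z$ is $n-1+\beta$.

A set of Hausdorff dimension zero cannot project onto $\mathcal C$, so it misses one of the cubes $[0,1]^{n-1}\times\{t\}$. By Theorem \ref{thm-1.2}, none of $(\mathfrak{i})$--$(\mathfrak{iii})$ holds.

On the other hand, $Z$ is porous. So for each vertex $(z,k)$, the Euclidean ball $B(z,s_k)$ contains a ball of radius $cs_k$ at distance at least $cs_k$ from $Z$. These balls form a quasi-packing of $X$. \qed

\section{Proofs of the implications $(\mathfrak{i})\Longrightarrow(\mathfrak{iv})$ and $(\mathfrak{iii})\Longrightarrow(\mathfrak{iv})$}\label{sec-5}

Fix $a$ and $\Lambda$ as in Theorem \ref{Thm-C}. Both implications follow from the next result.

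\begin{prop}\label{prop-nec}
Condition \ref{cond} implies that $\Cdim Z<n$.
\end{prop}

We first find one function which is admissible on all deep levels at once.

\begin{lem}\label{lem-adm}
Assume Condition \ref{cond}. There are $m\geq3$ and $C_1$ such that for each $(z,k)\in\V$, there is $g:\V\to[0,\infty)$ with $\sum_{\V}g^n\leq C_1$ and with the following property. If $l\geq k+m$, and $\gamma$ is a path in level $l$ which lies in $B(z,4s_k)$ and has diameter at least $s_k/2$, then $\sum_{v\in\gamma}g(v)\geq1$.
\end{lem}

\begin{proof}
Let $\gamma$ be such a path, and let $x_0$ be one of two points realizing its diameter. Choose a step function $t\mapsto x^t\in\gamma$ on $[0,1]$ with
$$|d(x_0,x^t)-ts_k/2|\leq\Lambda s_l.$$
For $k\leq i\leq l$, the vertex $v_i(x^t)$ determines $t$ up to an error $Ca^{k-i}$. Therefore,
\begin{equation}\label{eq-atom}
|\{t:\ v_i(x^t)=v\}|\leq Ca^{k-i}\quad\mbox{for every }v\in\V.
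\end{equation}

Let $\mu$ be the distribution of $\varphi(v_{k+m}(x^t))$ on $\IS^n$. Its atoms have mass at most $Ca^{-m}$. Choose $c_0=c_0(n)\leq1/2$ so that every ball of radius $2r$ in $\IS^n$ is covered by $1/(2c_0)$ balls of radius $r/2$. For large $m$, all atoms have mass less than $c_0$. Then there is a least $r>0$ such that $\mu(\overline B(y,r))\geq c_0$ for some $y$, and minimality gives $\mu(B(y,2r))\leq1/2$. So $\chi=\chi_{y,r}$ satisfies
\begin{equation}\label{eq-split}
\mu(\chi=1)\geq c_0\quad\mbox{and}\quad\mu(\chi=0)\geq c_0.
\end{equation}

Let $\chi$ be any cutoff function satisfying \eqref{eq-split}. Put $f=\chi\circ\varphi$ and $o_\chi(v)=\osc(\chi,A_v)$. By H\"older's inequality, \eqref{eq-atom} and Lemma \ref{lem-cut},
$$\int_0^1|f(v_l(x^t))-f(v_{k+m}(x^t))|\,dt\leq\sum_{i=k+m}^{l-1}\int_0^1o_\chi(v_i(x^t))\,dt\leq Ca^{-m/n}.$$
Fix $m$ so large that the right side is less than $c_0/4$. By \eqref{eq-split}, $f$ takes on $\gamma$ both a value above $3/4$ and a value below $1/4$. Hence $\sum_{v\in\gamma}o_\chi(v)\geq1/2$.

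Whether $\chi$ satisfies \eqref{eq-split} depends on $\chi$ only through the sets $\{f=0\}$ and $\{f=1\}$ among the vertices of level $k+m$ in $B(z,5s_k)$. There are boundedly many such pairs of sets. Select one cutoff function for each pair that occurs, and let $g=2\sum o_\chi$, summed over the selected functions. Lemma \ref{lem-cut} bounds $\sum g^n$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop-nec}}
Let $J$ be a large integer, and let $v=(z,k)$. The function $g$ of Lemma \ref{lem-adm} satisfies $\sum g^n\leq C_1/J$ on some level $k+i$ with $m\leq i<m+J$. Restrict $g$ to the vertices of this level in $B(z,4s_k)$. Their number is bounded in terms of $J$. By H\"older's inequality, there is $p\in(1,n)$, depending on $J$ but not on $v$, such that
$$\sum g^p\leq2C_1/J.$$

Choose $i_0$ with $\Lambda a^{-i_0}\leq1$, and let $l=k+j$, where $j\geq m+J+i_0$. For each vertex $u=(z',k+i)$, take an admissible function $g_u$ for $\mathcal P(u,l)$ with $\sum g_u^p\leq M_p(j-i)$. Since a path can be stopped on leaving $B(z',2s_{k+i})$, we may assume that $g_u$ vanishes outside $B(z',3s_{k+i})$. Put
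$$G=\sum_ug(u)g_u.$$

We check that $G$ is admissible for $\mathcal P(v,l)$. A path in this family has a subpath $\gamma$ in $B(z,3s_k)$ of diameter greater than $s_k$. The vertices $v_{k+i}(x)$, $x\in\gamma$, form a path $\gamma'$ in $B(z,4s_k)$ of diameter at least $s_k/2$. Moreover, $\gamma\in\mathcal P(u,l)$ for every $u\in\gamma'$. Thus $\sum_\gamma G\geq\sum_{\gamma'}g\geq1$.

The supports of the $g_u$ have bounded overlap. So, with $C_2$ independent of $J$ and $p$,
$$\sum G^p\leq C_2\sum_ug(u)^p\sum g_u^p\leq\frac{2C_1C_2}{J}M_p(j-i).$$
For $J\geq4C_1C_2$, this gives
$$M_p(j)\leq\tfrac12\max_{m\leq i<m+J}M_p(j-i).$$
Each $M_p(j)$ is finite by the doubling property, so $M_p(j)\to0$. By Theorem \ref{Thm-C}, $\Cdim Z\leq p<n$. \qed

\section{A mapping which avoids a network at every scale}\label{sec-6}

Assume now that $(\mathfrak{iv})$ holds and $\dim_N\partial^*X\leq n-2$. By Theorem \ref{Thm-C}, there is a power quasisymmetric image $(Z,d)$ of $\partial^*X$ with $\diam Z<1$, whose Assouad dimension is less than some $q<n$. By Theorem \ref{Thm-D}, $\dim_NZ\leq n-2$.

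Fix a $\mathbb Z^n$-periodic triangulation of $\IR^n$ with simplices of diameter at most $\sqrt n$, and let $\Sigma$ be its $(n-2)$-skeleton. Let $\Gamma$ be the union of the segments from the barycenter of each $n$-simplex to the barycenters of its facets. Then $\Gamma$ is a connected periodic graph disjoint from $\Sigma$. Choose $\eta\in(0,1)$ so that $\dist(\Gamma,\Sigma)\geq4\eta$, and so that every set of diameter at most $\eta$ lies in the open star of a vertex.

\begin{prop}\label{prop-map}
There are $0<\lambda<\kappa\leq1/2$ and a mapping $F:Z\to\IR^n$ with the following properties, where $s_k=\lambda^k$ and $r_k=\kappa^k$. For all $k\geq0$ and $T\geq1$:
\begin{enumerate}
\item $|F(z)-F(z')|\leq CTr_k$ whenever $d(z,z')\leq Ts_k$;
\item a ball of radius $Tr_k$ contains $F(z)$ for at most $C(T)$ points $z\in Z_k$;
\item $\dist(F(Z),r_k\Gamma)\geq2\eta r_k$.
\end{enumerate}
\end{prop}

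\begin{proof}
We construct mappings $F_k:Z\to\IR^n$ such that, for a fixed $M$:
\begin{enumerate}
\item[(a)] $F_k$ is $(r_k/s_k)$-Lipschitz;
\item[(b)] each half-open cube of the grid $r_k\mathbb Z^n$ contains $F_k(z)$ for at most $M$ points $z\in Z_k$;
\item[(c)] $|F_{k+1}-F_k|\leq(\sqrt n+1)r_k$, and $F_{k+1}(Z)$ lies within $\eta r_k$ of $r_k\Sigma$.
\end{enumerate}
Start with $F_0=0$. Suppose that $F_k$ is given, and rescale both spaces so that $r_k=s_k=1$. During the construction, $C$ and $c$ do not depend on $\kappa$, $\lambda$ or $M$.

\smallskip
\emph{Step 1: moving into the skeleton.}
Take a partition of unity $(\phi_i)$ from the definition of $\dim_N$, with $s=\eta$. By (a), the image under $F_k$ of the support of $\phi_i$ lies in the open star of a vertex $b_i$. Let $\xi_i$ be independent random vectors, uniformly distributed in $B(0,\eta)$, and put
$$F_{k+1}=\sum_i\phi_i\,(b_i+\xi_i).$$

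For a given $z$, at most $n-1$ of the $\phi_i(z)$ are nonzero. The corresponding $b_i$ are vertices of the smallest simplex containing $F_k(z)$. So $\sum\phi_i(z)b_i$ lies in a face of that simplex of dimension at most $n-2$. This proves (c).

If $d(z,z')\leq1$, write
$$F_{k+1}(z)-F_{k+1}(z')=\sum_i(\phi_i(z)-\phi_i(z'))(b_i+\xi_i-F_k(z)).$$
There are at most $2n$ nonzero terms, each of size at most $Cd(z,z')$. If $d(z,z')>1$, use (a) and (c). We find that $F_{k+1}$ is $L_0$-Lipschitz, with $L_0\geq2$ independent of $\kappa$, $\lambda$ and $M$. Set
$$\lambda=\kappa/L_0.$$
Then (a) holds for $F_{k+1}$, whatever the values of the $\xi_i$.

\smallskip
\emph{Step 2: the expected multiplicity.}
For a cube $Q$ of the grid $\kappa\mathbb Z^n$, let $N_Q$ be the number of $z\in Z_{k+1}$ with $F_{k+1}(z)\in Q$. Only the points of
$$R_Q=\{z\in Z_{k+1}:\ \dist(F_k(z),Q)\leq\sqrt n+1\}$$
can contribute. Each of them is within distance $1$ of a point of $Z_k$ whose image is within $\sqrt n+2$ of $Q$. By (b) and the choice of $q$,
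$$\#R_Q\leq CM\lambda^{-q}.$$

For each $z$, some $\phi_i(z)$ is at least $1/n$. Conditioning on the other random vectors, we see that $F_{k+1}(z)\in Q$ with probability at most $C\kappa^n$. Hence
$$\mathbb EN_Q\leq CM\lambda^{-q}\kappa^n=CL_0^q\kappa^{n-q}M.$$
Since $q<n$, we can fix $\kappa$ so small that $\mathbb EN_Q\leq M/2$ and $2(\sqrt n+1)\kappa\leq\eta$.

\smallskip
\emph{Step 3: the choice of $M$.}
Changing $\xi_i$ changes $N_Q$ by at most
$$e_i=\#\{z\in R_Q:\ \phi_i(z)>0\}\leq C\lambda^{-q}.$$
As $\sum e_i\leq n\,\#R_Q$, we have $\sum e_i^2\leq CM\lambda^{-2q}$. The bounded differences inequality \cite{AS} gives
$$\mathbb P(N_Q>M)\leq\exp(-cM\lambda^{2q}).$$

Only finitely many $R_Q$ are nonempty. Two of the variables $N_Q$ involve a common $\xi_i$ only if their cubes are at distance at most $2\sqrt n+3$. So each event $\{N_Q>M\}$ is mutually independent of all but $D\leq C\kappa^{-n}$ of the others. Fix $M$ so large that $e(D+1)\exp(-cM\lambda^{2q})\leq1$. By the Lov\'asz local lemma \cite{AS}, the $\xi_i$ can be chosen so that none of these events occurs. This is (b) for $F_{k+1}$.

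\smallskip
By (c), the limit $F=\lim F_k$ exists, and $|F-F_k|\leq2(\sqrt n+1)r_k$. So (1) and (2) follow from (a) and (b). Also $|F-F_{k+1}|\leq\eta r_k$. Thus $F(Z)$ lies within $2\eta r_k$ of $r_k\Sigma$, which gives (3).
\end{proof}

\section{Proofs of the implications $(\mathfrak{iv})\Longrightarrow(\mathfrak{ii})$ and $(\mathfrak{iv})\Longrightarrow(\mathfrak{iii})$}\label{sec-7}

We keep the notation of Section \ref{sec-6}, and constants may now depend on $\kappa$ and $M$. Let $E=F(Z)$. Let $H=H(Z)$ be the filling with $a=1/\lambda$ and $\Lambda=4$. By Theorem \ref{Thm-B}, it is quasi-isometric to $X$.

\subsection{A thick drawing of the filling}
Let $H'$ be obtained by subdividing each edge of $H$ into the same number of parts. To each edge $e$ of $H'$, assign one endpoint $(z_e,k_e)$ of the edge of $H$ containing it, and put $t(e)=r_{k_e}$. For a vertex $u$ of $H'$, let $t(u)=t(e)$ for some edge $e$ at $u$. Edges with a common vertex have comparable values of $t$.

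\begin{lem}\label{lem-draw}
For a suitable subdivision $H'$, there are points $y_u\in\IR^n$ such that the segments $I_e=[y_u,y_{u'}]$, $e=uu'$, satisfy:
\begin{enumerate}
\item the length of $I_e$, and the distance from each of its points to $E$, are comparable to $t(e)$;
\item $\dist(I_e,I_{e'})\geq c\max\{t(e),t(e')\}$ if $e$ and $e'$ have no common vertex;
\item the angle between $I_e$ and $I_{e'}$ is at least $c$ if $e\neq e'$ have a common vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Place each vertex $(z,k)$ of $H$ at a point of $r_k\Gamma$ nearest to $F(z)$. By Proposition \ref{prop-map}(1), adjacent vertices are placed within $Cr_k$ of each other. Draw an edge within level $k$ along a shortest path in $r_k\Gamma$. For an edge from level $k$ to level $k+1$, first go straight to a nearest point of $r_{k+1}\Gamma$, which is at distance at most $\sqrt n\,\kappa r_k\leq\eta r_k$. Then follow a shortest path in $r_{k+1}\Gamma$.

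Each of these polygonal paths has boundedly many segments and length at most $Cr_k$. By Proposition \ref{prop-map}(3), its points have distance comparable to $r_k$ from $E$. Allowing degenerate segments, we obtain a subdivision $H'$ with preliminary positions $w_u$.

Let $T$ be a large constant. Call $u$ and $u'$ \emph{close} if
$$|w_u-w_{u'}|\leq T\min\{t(u),t(u')\}.$$
Comparing distances to $E$, we see that close vertices have comparable values of $t$. So, by Proposition \ref{prop-map}(2), each vertex is close to boundedly many others.

Enumerate the vertices, and choose $y_u\in B(w_u,\varepsilon t(u))$ one after another. Here $\varepsilon$ is so small that the points of each $I_e$ remain at distance comparable to $t(e)$ from $E$. We require $y_u$ to be at distance at least $ct(u)$ from the affine hull of any set of at most three earlier points $y_{u'}$ with $u'$ close to $u$. This is possible for small $c$, since there are boundedly many such hulls, and their dimension is at most $2<n$.

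Let $t(e')\leq t(e)$, where $e'=e$ is allowed. If $\dist(I_e,I_{e'})\geq\frac12\dist(I_e,E)$, there is nothing to prove. Otherwise, $t(e')$ is comparable to $t(e)$, and all endpoints of $e$ and $e'$ are mutually close, provided that $T$ was chosen large enough. These at most four points lie in a set of diameter $Ct(e)$. Each is at distance at least $ct(e)$ from the affine hull of its predecessors among them. After scaling by $1/t(e)$, they are therefore the vertices of a simplex from a fixed compact family of nondegenerate simplices. This gives the length bound in (1), as well as (2) and (3).
\end{proof}

\subsection{Proof of the implication $(\mathfrak{iv})\Longrightarrow(\mathfrak{ii})$}
Let $\tau>0$ be small, and put $B_u=B(y_u,\tau t(u))$. For $e=uu'$, let $T_e$ be the convex hull of $B_u\cup B_{u'}$, and let
$$\Omega=\bigcup_eT_e.$$
This is a bounded domain. By Lemma \ref{lem-draw}, for small $\tau$, the points of $T_e$ have distance comparable to $t(e)$ from $E$. In particular, $\delta_\Omega\asymp t(e)$ on $I_e$. Also, there is $c_1>0$ such that
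\begin{equation}\label{eq-sep}
\dist(T_e,T_{e'})>c_1t(e)\quad\mbox{if $e$ and $e'$ have no common vertex.}
\end{equation}

Define $\alpha\in(0,1)$ by $\lambda^\alpha=\kappa$, and put
$$D(e,e')=\max\{t(e),\,t(e'),\,d(z_e,z_{e'})^\alpha\}.$$
This function satisfies the triangle inequality, and $D(e,e')\leq Ct(e)$ when $e$ and $e'$ have a common vertex. Let $x\in T_e$ and $x'\in T_{e'}$. We construct an inner uniform curve between them.

\smallskip
\noindent\textbf{Case 1.} \emph{The edges $e$ and $e'$ have a common vertex $u$.}
\smallskip

The convex sets $T_e$ and $T_{e'}$ contain $B_u$ and have diameter at most $Ct(u)$. Let $\theta=\min\{1,2|x-x'|/(\tau t(u))\}$. Move $x$ and $x'$ straight towards $y_u$, each by the fraction $\theta$ of its distance, and join the two resulting points by a segment. By convexity, $\delta_\Omega\geq\theta'\tau t(u)$ after a fraction $\theta'$ of either motion. On the middle segment, $\delta_\Omega\geq\theta\tau t(u)/2$. The total length is at most $C\theta t(u)\leq C|x-x'|$. So the curve is inner uniform.

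\smallskip
\noindent\textbf{Case 2.} \emph{The edges $e$ and $e'$ have no common vertex.}
\smallskip

We first show that
\begin{equation}\label{eq-lower}
\sigma(x,x')\geq cD(e,e').
\end{equation}
Let $\gamma\subset\Omega$ be a rectifiable curve from $x$ to $x'$. Put $x_0=x$ and $e_0=e$. Given $x_i\in T_{e_i}$, let $x_{i+1}$ be the first later point of $\gamma$ at distance $c_1t(e_i)$ from $x_i$, and choose $e_{i+1}$ with $x_{i+1}\in T_{e_{i+1}}$. Since $\gamma$ has positive distance from $E$, the $t(e_i)$ are bounded below, and the process stops at some index $h$.

By \eqref{eq-sep}, we have $h\geq1$, and consecutive edges in the list $e_0,\dots,e_h,e'$ have a common vertex. Hence
$$D(e,e')\leq C\sum_{i\leq h}t(e_i)\leq C\sum_{i<h}t(e_i)\leq C\ell(\gamma),$$
which proves \eqref{eq-lower}.

Let $j$ be the largest integer with $j\leq\min\{k_e,k_{e'}\}$ and $s_j\geq d(z_e,z_{e'})$. Then $j\geq0$ and $r_j\asymp D(e,e')$. The vertices
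$$v_{k_e}(z_e),\ \dots,\ v_j(z_e),\ v_j(z_{e'}),\ \dots,\ v_{k_{e'}}(z_{e'})$$
form a path in $H$, which we follow along the drawing. Join $x$ to its initial point by a segment to an endpoint of $I_e$, followed by boundedly many drawn edges. Treat $x'$ in the same way.

On the two end segments, the cone condition holds by convexity. At a point of the path between levels $i$ and $i+1$, or on level $i$, we have $\delta_\Omega\asymp r_i$. One of the two subcurves ending at that point has length at most $C\sum_{l\geq i}r_l\leq Cr_i$. The total length is at most $Cr_j$, and so at most $C\sigma(x,x')$ by \eqref{eq-lower}. Thus $\Omega$ is inner uniform.

\smallskip
Finally, let $v=(z,k)$ and $v'=(z',k')$ be vertices of $H$. Apply the two cases to edges at $v$ and $v'$. They give
$$1+\frac{\sigma(y_v,y_{v'})}{\min\{\delta_\Omega(y_v),\delta_\Omega(y_{v'})\}}\asymp\Big(\frac{\max\{s_k,s_{k'},d(z,z')\}}{\min\{s_k,s_{k'}\}}\Big)^{\alpha}.$$
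By \eqref{eq-kj} and \eqref{eq-fill}, the mapping $v\mapsto y_v$ is a quasi-isometric embedding of $H$ in $(\Omega,k_\Omega)$. \qed

\subsection{Proof of the implication $(\mathfrak{iv})\Longrightarrow(\mathfrak{iii})$}
By Lemma \ref{lem-draw}, for small $\tau$, the closed balls $\overline{B_u}$ are pairwise disjoint. For $e=uu'$, let $J_e=I_e\setminus(B_u\cup B_{u'})$. By the same lemma, $J_e$ has distance at least $c\max\{t(e),t(e')\}$ from every other $J_{e'}$. It also has distance at least $ct(e)$ from the balls at all vertices other than $u$ and $u'$.

Divide each $J_e$ into $h$ equal segments, and use them as diameters of closed balls. For a sufficiently large $h$, independent of $e$, these balls and the $\overline{B_u}$ form a packing. The only tangencies are those between consecutive balls along the $I_e$, and tangent balls have comparable radii. The contact graph arises from $H$ by subdividing all edges into the same number of parts. So it has bounded degree and is quasi-isometric to $X$. \qed

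\smallskip
Since $(\mathfrak{ii})\Longrightarrow(\mathfrak{i})$ is trivial, Theorem \ref{thm-1.1} is proved.

\subsection{Proof of Corollary \ref{cor-1.4}}
(1) By Proposition \ref{prop-nec}, $n(X)\geq\max\{3,m+1\}$. By Theorem \ref{Thm-D}, $\dim_N\partial^*X\leq m$. So Theorem \ref{thm-1.1} applies with $n=\max\{3,m+1\}$, except when $\dim_N\partial^*X=m\geq2$. In that case, it applies with $n=m+2$.

The filling of the round sphere $\IS^m$ is quasi-isometric to the unit ball of $\IR^{m+1}$, so it has $n(X)=m+1$. The graph of Corollary \ref{cor-1.3}, with $n=m+1$ and $\varepsilon=1$, has $n(X)=m+2$.

(2) By Theorem \ref{Thm-D}, the boundary has Nagata dimension $1\leq n-2$.

(3) A Gromov hyperbolic domain is roughly starlike \cite[Theorem 3.22]{Va}. Hence the intersection graph $X$ of its Whitney balls is a hyperbolic graph satisfying $(\mathfrak{i})$. Therefore $\Cdim\partial^*X<n$, and $\dim_N\partial^*X\leq n-1$ by Theorem \ref{Thm-D}. Now apply Theorem \ref{thm-1.1} in $\IR^{n+1}$. \qed

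\end{document}
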